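\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}(\mathcal{A})}
\newcommand{\Pna}{\mathbb{P}^{\sigma}_{\mathsf{na}}(\mathcal{A})}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bal}{\leftrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\hd}[1]{\par\medskip\noindent\textsc{#1}}
\newcommand{\step}[1]{\par\medskip\noindent$\circ$ \textsc{Step #1:}}
\newcommand{\done}{~$\blacksquare$\par\medskip}

\title{\textsc{Probability from independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent reports which pairs of events she regards as independent, and an analyst sees no other judgments and no ranking. We give six axioms on this binary relation that are necessary and sufficient for it to be the independence relation of an atomless, countably additive probability measure, which is then unique (Theorem~1). If the agent also reports whether each dependence is positive or negative, then the one solvability axiom can be replaced by continuity and no-atoms conditions in the manner of Villegas (1964) (Theorem~2). Dropping the axiom that concerns intersections then leaves exactly the sign patterns of a class of bilinear forms that generalize covariance (Theorem~3). As a consequence, we characterize when the inferences of Mackenzie (2025), one for each clue, all come from Bayesian updating of a single prior.
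\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that an {\it agent} is asked, for each pair of events $A$ and $C$, whether learning $C$ would make any difference to her confidence in $A$, and that an {\it analyst} records the answers. She is never asked how likely an event is, nor which of two events is more likely. When is there a probability measure whose independent pairs are exactly the pairs that she declares unrelated?

The question has a long history. Kolmogorov (1933) gave independence a central position in probability theory, but defined it through a measure given in advance. Savage (1972, p.~44) found it ``surprising and unfortunate'' that independence and irrelevance have no analogues in qualitative probability, and wrote that ``it would be desirable, if possible, to find a simple qualitative personal description of independence between events'' (p.~91).\footnote{Both passages are discussed by Mongin (2017), who reads the second as a request for an account in terms of preferences.} The answers known to us obtain their numbers from an ordering. Domotor (1969), Krantz, Luce, Suppes, and Tversky (1971), Fine (1973), Kaplan and Fine (1977), and Luce and Narens (1978) study independence together with comparisons of likelihood. Suppes and Alechina (1994) define it from an ordering of extended indicator functions, and Mongin (2017) derives it from preferences. Likewise, the logical languages for independence and confirmation of Ibeling, Icard, Mierzewski, and Moss\'e (2023) include statements of equal probability. For the bare relation, Chen, Rubin, and Vitale (1997) prove {\it uniqueness}: an atomless probability measure is determined by its independent pairs. To our knowledge, there has been no corresponding {\it existence} theorem.

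Our starting point is Mackenzie (2025), who replaces comparisons of likelihood with an {\it inference}, which ranks events by how much a clue corroborates them. He shows that under the axioms of Villegas (1964) other than monotonicity, an inference is represented by a signed measure. If the sure event is indifferent to the impossible event, then this signed measure can always be explained by Bayesian updating, and by many priors. A single inference of this kind therefore neither tests the Bayesian hypothesis nor identifies the prior. We let the clue vary and discard the rankings.

Our main result solves the existence problem for atomless measures (Theorem~1). Four of the axioms are elementary laws of independence: it is symmetric, it is preserved by complements and countable disjoint unions, it fails for non-negligible events that exclude each other, and it obeys an associative law. The fifth says that independent events are plentiful, and the sixth excludes trivial cases. All six are necessary. None of them involves an order, an Archimedean condition, or a cancellation scheme. A complete and transitive likelihood ranking, real numbers to represent it, and the product rule are all conclusions.

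Next, suppose the agent says whether each clue corroborates, undermines, or is irrelevant to each event. This is the classificatory concept of confirmation of Carnap (1962), in its sense of positive relevance. Here the fifth axiom can be traded for continuity and the absence of atoms, and the associative law can be weakened to the standard {\it mixing} property of independence (Theorem~2). We also determine exactly what mixing contributes (Theorem~3). It follows that the directions of belief revision, without any magnitudes, suffice both to test the Bayesian hypothesis and to identify the prior.

\subsection{Illustrative example: the lost hiker}

\hd{The story.} A hiker is lost on a trail $S=[0,1]$, and a bridge separates the northern stretch $B=[0,\frac12]$ from the southern stretch $B^c$. The agent leads the search. She will not quote odds, but she will say whether learning that the hiker is in one region would affect her confidence that he is in another.

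\hd{Scenario 1.} Suppose that the agent has an atomless prior $\mu$ with full support. Take $A\subseteq B$ and $X\subseteq B^c$. The clue $B$ is irrelevant to $A\cup X$ exactly when $\mu(A|B)=\mu(X|B^c)$. Thus the clue works like a two-pan balance whose arms have unknown lengths. If $A$ and $A'$ balance the same $X$, then they are equally likely, and by repeated weighing the analyst recovers $\mu(\cdot|B)$ and $\mu(\cdot|B^c)$. He does not recover $\mu(B)$. This is the indeterminacy in Theorem~2 of Mackenzie (2025).

Now add the clue $C=[0,\frac14]$. The first balance reveals $a=\mu(C|B)$, the second reveals $b=\mu(B^c|C^c)$, and
\begin{equation}\label{two}
\mu(B)=\frac{1-b}{1-ab}.
\end{equation}

\hd{Scenario 2.} Suppose instead that the agent reasons by contrasting pairs of locations. A pair counts in favor of an association between two events if both hold at one location and neither holds at the other. It counts against the association if each event holds at just one of the locations and these differ. She gives the pair $(x,y)$ the weight $k(x,y)=2$ if the locations are on the same side of the bridge, and $k(x,y)=1$ otherwise. Her answer about events $A$ and $D$ is thus determined by the sign of
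\begin{equation}\label{kernel}
Q(A,D)=\frac12\iint\big(1_A(x)-1_A(y)\big)\big(1_D(x)-1_D(y)\big)\,k(x,y)\,dx\,dy.
\end{equation}
Each clue again works like a balance, and her answers for any one clue are those of a Bayesian. The two balances above give $a=b=\frac12$, so \eqref{two} gives $\mu(B)=\frac23$. The mirror-image calculation gives $\mu(B^c)=\frac23$. This agent has no prior.

\hd{Discussion.} An existence theorem must therefore do two things. It must show, with no measure or ranking in hand, that each clue works like a balance. It must then show that the balances for different clues agree.

\section{Model}

\subsection{Axioms for relevance judgments}

As in Mackenzie (2025), a {\it $\sigma$-algebra} $\A$ is a Boolean algebra with countable suprema and infima; it need not consist of sets of states. We use set notation, with largest event $S$, smallest event $\emptyset$, and complement $A^c$. A {\it partition} is a finite list of pairwise-disjoint events, called its {\it cells}, whose union is $S$. Cells may be empty.

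\hd{Definition:} Let $\perp$ be a binary relation on $\A$, where $A\perp B$ is read as ``$A$ is independent of $B$.'' An event $N$ is {\it negligible} if $N'\perp B$ for each $N'\subseteq N$ and each $B\in\A$. For a partition $\pi$, we write $E\perp\pi$ if $E$ is independent of each cell. The relation satisfies
\begin{itemize}
\item {\it symmetry} if $A\perp B$ implies $B\perp A$;
\item {\it additivity} if for each $B$, the collection $\{A\mid A\perp B\}$ includes $S$ and is closed under complements and countable disjoint unions;
\item {\it exclusion} if two disjoint events are independent only when one is negligible;
\item {\it associativity} if $A\perp B$, $B\perp C$, and $A\cap B\perp C$ together imply $A\perp B\cap C$;
\item {\it extension} if for each partition $\pi$, each cell $B$, and each $A\subseteq B$, there is $E\perp\pi$ with $E\cap B=A$; and
\item {\it non-degeneracy} if there are three pairwise-disjoint non-negligible events.
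\end{itemize}

Symmetry and the finite version of additivity are the usual axioms for a qualitative independence relation (Krantz et al., 1971; Fine, 1973). Extension is a solvability condition. It says that an event which has been specified only for the case that $B$ occurs can be completed so that learning the true cell says nothing about it. The name is borrowed from the independence relations of model theory, and a similar idea appears in the literature on conditionals that are independent of their antecedents (van Fraassen, 1976). Non-degeneracy excludes, for example, the two-state space, on which all priors with full support have the same independent pairs.

\hd{Definition:} The relation $\perp$ satisfies
\begin{itemize}
\item {\it mixing} if $A\perp B$, $B\perp C$, $A\perp C$, and $A\cap B\perp C$ together imply $A\perp B\cap C$;
\item {\it no atoms} if each non-negligible event is the union of two disjoint non-negligible events; and
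\item the {\it countable chain condition} if each pairwise-disjoint collection of non-negligible events is countable.
\end{itemize}

Mixing is the version for events of the axiom of that name in Geiger, Paz, and Pearl (1991). It has one more hypothesis than associativity, so associativity implies it.

\hd{Definition:} A {\it classification} is a function $s:\A\times\A\to\{-1,0,1\}$. We say that $C$ {\it corroborates} $A$ if $s(A,C)=1$, we say that $C$ {\it undermines} $A$ if $s(A,C)=-1$, and we write $A\perp C$ if $s(A,C)=0$. Negligibility, non-degeneracy, mixing, and no atoms refer to this relation $\perp$. The classification satisfies
\begin{itemize}
\item {\it symmetry} if $s(A,C)=s(C,A)$ for all $A$ and $C$;
\item {\it conservation} if for each $C$ and each partition, $C$ corroborates some cell if and only if it undermines some cell;
\item {\it exclusion} if disjoint non-negligible events undermine each other; and
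\item {\it continuity} if whenever $A_1\supseteq A_2\supseteq\cdots$ and $C$ corroborates no $A_n$, it does not corroborate $\cap A_n$, and likewise with ``undermines'' in place of ``corroborates.''
\end{itemize}

\subsection{Representations}

We follow the notation of Mackenzie (2025). A {\it signed $\sigma$-measure} is a countably additive function $\nu:\A\to\mathbb{R}$. It is {\it atomless} if each $A$ with $\nu(A)\neq0$ has a subevent $A'$ with $\nu(A')\notin\{0,\nu(A)\}$. We write $\PP$ for the finitely additive probability measures, and $\Pna$ for those that are countably additive and atomless. A measure is {\it strictly positive} if it is positive on each nonempty event.

\hd{Definition:} For $\mu\in\PP$, let $\cov_\mu(A,B)=\mu(A\cap B)-\mu(A)\mu(B)$. We say that $\mu$ {\it represents} a relation $\perp$ if $A\perp B$ holds exactly when $\cov_\mu(A,B)=0$. It {\it represents} a classification $s$ if $s=\sgn\cov_\mu$.

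\hd{Definition:} A {\it conductance form} is a symmetric function $Q:\A\times\A\to\mathbb{R}$ such that (i)~$Q$ is countably additive in each argument, (ii)~$Q(S,\cdot)=0$, and (iii)~there is $m\in\Pna$ such that for each disjoint pair $A,B$ we have $Q(A,B)\leq0$, with equality if and only if $m(A)m(B)=0$. It {\it represents} a classification $s$ if $s=\sgn Q$.

\medskip
For $\mu\in\Pna$, the function $\cov_\mu$ is a conductance form. So is \eqref{kernel}, for any bounded, measurable, symmetric, positive kernel $k$. The latter examples are jump-type Dirichlet forms evaluated on indicator functions.

\section{Results}

We first record three known theorems. The first two are used in our main proofs, and the third only for Corollary~2. Call a complete and transitive ranking $\succsim$ of $\A$ an {\it inference} if, whenever $C$ is disjoint from $A\cup B$, we have $A\succsim B$ exactly when $A\cup C\succsim B\cup C$.

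\hd{Theorem V (Villegas, 1964):} Let $\succsim$ be an inference on a $\sigma$-algebra such that (i)~$S\succ\emptyset$, and $A\succsim\emptyset$ for each $A$; (ii)~if $A_1\subseteq A_2\subseteq\cdots$ and $D\succsim A_n$ for each $n$, then $D\succsim\cup A_n$; and (iii)~each $A\succ\emptyset$ has a subevent $A'$ with $A\succ A'\succ\emptyset$. Then there is $p\in\Pna$ such that $A\succsim B$ if and only if $p(A)\geq p(B)$.

\hd{Theorem L (Lyapunov, 1940):}\footnote{The usual statement is for measurable spaces. It transfers to our setting because each $\sigma$-algebra is the quotient of a $\sigma$-algebra of sets by a $\sigma$-ideal (Loomis, 1947).} If $\nu_1,\dots,\nu_n$ are atomless signed $\sigma$-measures and $D\in\A$, then $\{(\nu_1(A),\dots,\nu_n(A))\mid A\subseteq D\}$ is convex.

\medskip
An inference is {\it smooth} if (i)~its upper and lower contour sets are closed under intersections of decreasing sequences, and (ii)~each $A\not\sim\emptyset$ has a subevent that is indifferent to neither $\emptyset$ nor $A$. It is {\it absolute} if $S\sim\emptyset$.

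\hd{Theorem M (Mackenzie, 2025, Theorem 1):} For each smooth inference, there is an atomless signed $\sigma$-measure $\lambda$ such that $A\succsim B$ if and only if $\lambda(A)\geq\lambda(B)$. (If all events are indifferent, take $\lambda=0$.)

\medskip
Our first theorem derives probability from independence alone.

\hd{Theorem 1:} For a binary relation $\perp$ on a $\sigma$-algebra, the following are equivalent.
\begin{itemize}
\item[(a)] It satisfies {\it symmetry}, {\it additivity}, {\it exclusion}, {\it associativity}, {\it extension}, and {\it non-degeneracy}.
\item[(b)] It satisfies the same axioms with {\it associativity} replaced by {\it mixing} and the {\it countable chain condition}.
\item[(c)] It has a representation $\mu\in\Pna$.
\end{itemize}
When these hold, $\mu$ is the only representation in $\PP$.

\medskip
See Appendix~D for the proof. Uniqueness is essentially the theorem of Chen, Rubin, and Vitale (1997); our contribution is the equivalence. Appendix~G shows that none of exclusion, associativity, and extension can be omitted from~(a). We do not know whether the countable chain condition can be omitted from~(b).

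Statement (a) assumes no chain condition or distributive law for $\A$. It therefore also bears on von Neumann's problem of describing algebraically the $\sigma$-algebras that carry a strictly positive measure; see Maharam (1947) and Kelley (1959) for classical answers of a different kind.

\hd{Corollary 1:} Let $\A$ be a $\sigma$-algebra with $S\neq\emptyset$ in which each nonempty event splits into two disjoint nonempty events. Then $\A$ carries a strictly positive, countably additive probability measure if and only if it carries a relation that satisfies {\it symmetry}, {\it additivity}, {\it associativity}, and {\it extension} and that relates no two disjoint nonempty events.

\hd{Proof:} Such a measure is atomless, and its independence relation has these properties. Conversely, given such a relation, only $\emptyset$ is negligible, because the two parts of a split event are unrelated. Hence (a) holds. The representation is strictly positive because its null events are negligible.\done

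When the direction of each dependence is observed, we need neither extension nor the countable chain condition, and mixing suffices.

\hd{Theorem 2:} A classification satisfies {\it symmetry}, {\it conservation}, {\it exclusion}, {\it continuity}, {\it no atoms}, {\it non-degeneracy}, and {\it mixing} if and only if it has a representation $\mu\in\Pna$. When it does, $\mu$ is the only representation in $\PP$.

\medskip
See Appendix~E for the proof. The next theorem, proved in Appendix~F, shows that the agent of Scenario~2 is typical of those who satisfy everything but mixing.

\hd{Theorem 3:} A classification satisfies {\it symmetry}, {\it conservation}, {\it exclusion}, {\it continuity}, {\it no atoms}, and {\it non-degeneracy} if and only if it is represented by a conductance form. The form is unique up to a positive factor.

\medskip
We now return to inferences. Note that when $\mu(C)>0$, the function $\cov_\mu(\cdot,C)$ is a positive multiple of the belief revision $\mu(\cdot|C)-\mu$.

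\hd{Corollary 2:} For each clue $C\in\A$, let $\succsim_C$ be a smooth and absolute inference, and suppose that at least one of these makes a strict comparison. Let $s(A,C)$ be $1$, $0$, or $-1$ according to whether $A\succ_C\emptyset$, $A\sim_C\emptyset$, or $\emptyset\succ_CA$. Then $s$ satisfies {\it symmetry}, {\it exclusion}, and {\it mixing} if and only if there is $\mu\in\Pna$ such that each $\succsim_C$ ranks events by $\cov_\mu(\cdot,C)$. The prior $\mu$ is unique.

\hd{Proof:} Necessity and uniqueness follow from Theorem~2. For sufficiency, let $\lambda_C$ represent $\succsim_C$ as in Theorem~M. Since $\lambda_C(S)=0$ and $s(\cdot,C)=\sgn\lambda_C$, conservation and continuity hold. If $N$ is non-negligible, then $\lambda_C(N_0)\neq0$ for some $N_0\subseteq N$ and some $C$. Choose $N_1\subseteq N_0$ with $\lambda_C(N_1)\notin\{0,\lambda_C(N_0)\}$; then $N_1$ and $N\sm N_1$ are non-negligible. This gives no atoms, and since $S$ is non-negligible, it also gives non-degeneracy.

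Let $\mu$ be given by Theorem~2. For each $C$, the measures $\lambda_C$ and $\cov_\mu(\cdot,C)$ have the same sign at each event, so by Lemma~4 in Appendix~A, the first is a positive multiple of the second.\done

\section{Technique}

This section fixes the vocabulary of the proofs and then outlines them.

\subsection{Regular relations}

\hd{Definition:} A relation $\perp$ is {\it regular} if (i)~it satisfies symmetry, additivity, and exclusion, (ii)~$\emptyset$ is the only negligible event and $S\neq\emptyset$, and (iii)~each nonempty event splits into two disjoint nonempty events. An event is {\it proper} if it is neither $\emptyset$ nor $S$.

\medskip
All three theorems reduce to the regular case. Symmetry and additivity have the following consequences, which we use without comment. We have $E\perp B$ if and only if $E\perp B^c$. If $E\perp\pi$, then $E$ is independent of each union of cells. If $A'\subseteq A$ and both are independent of $B$, then so is $A\sm A'=(A^c\cup A')^c$.

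\subsection{Balances}

\hd{Definition:} Fix a regular relation and a proper event $B$. For $A\subseteq B$ and $X\subseteq B^c$, we say that $A$ and $X$ {\it balance} each other, and write $A\bal X$, if $A\cup X\perp B$.

\medskip
The roles of $B$ and $B^c$ are interchangeable. Additivity and exclusion give three rules.
\begin{itemize}
\item[(W1)] $B\bal B^c$. If $A_n\bal X_n$ for each $n$, where each of the two finite or infinite sequences is pairwise-disjoint, then $\cup A_n\bal\cup X_n$.
\item[(W2)] If $A\bal X$ and $A_0\bal X_0$, with $A_0\subseteq A$ and $X_0\subseteq X$, then $A\sm A_0\bal X\sm X_0$.
\item[(W3)] If $A\bal X$, then $A=\emptyset$ if and only if $X=\emptyset$.
\end{itemize}

\hd{Definition:} A regular relation satisfies
\begin{itemize}
\item {\it divisibility} if for each proper $B$, whenever two events balance, each subevent of either one balances some subevent of the other; and
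\item {\it comparability} if for each proper $B$, each $A\subseteq B$, and each $X\subseteq B^c$, one of $A$ and $X$ balances a subevent of the other.
\end{itemize}

Balancing corresponds to {\it annulment} in Mackenzie (2025), and comparability corresponds to his Lemma~12, which he derives from a ranking. We go in the opposite direction.

\subsection{Weights}

\hd{Definition:} A {\it system of weights} for a regular relation assigns to each proper $B$ a strictly positive, atomless, countably additive probability measure $p_B$ on the subevents of $B$, in such a way that for each event $A$,
\[
A\perp B\quad\text{if and only if}\quad\nu_B(A)=0,\qquad\text{where }\nu_B(A)\equiv p_B(A\cap B)-p_{B^c}(A\sm B).
\]
Each $\nu_B$ is an atomless signed $\sigma$-measure with $\nu_B(S)=0$, and $\nu_{B^c}=-\nu_B$.

\subsection{Proof sketch}

After some preliminaries (Appendix~A), we show that comparability yields a system of weights (Appendix~B). The main point is that two events that balance a common event balance exactly the same events. This supplies the transitivity that we have not assumed, and lets us build a ranking to which Theorem~V applies.

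Next, we show that mixing makes the weights consistent (Appendix~C). If $F\perp G$, then being independent of $F$, $G$, and $F\cap G$ amounts to three linear conditions on an event. By mixing, two linearly independent consequences of these conditions do not involve the part of the event inside $F\cap G$. Only one dimension remains there, so the balances for the clues $F$ and $F\cap G$ must agree on $F\cap G$. The weights are then the conditional probabilities of one prior.

It remains to prove comparability. For Theorem~1 (Appendix~D), we repeatedly remove balancing pieces from two given events, as in the comparison of projections by Murray and von Neumann (1936). The difficulty is to remove enough at each stage when there is no measure to say how much is enough. Associativity provides a qualitative product of the two remainders, and we remove that product. If both limiting remainders were nonempty, then each removed piece would contain a copy of their product. Infinitely many disjoint copies of one nonempty event are impossible, by a shift argument of the kind used for cardinal algebras (Tarski, 1949).

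For Theorem~2 (Appendix~E), comparability is an intermediate value theorem. For Theorem~3 (Appendix~F), we rescale the measures $\nu_B$ so that they become additive in $B$, using the stationary distribution of a Markov chain on the cells of a partition.

\appendix
\setcounter{secnumdepth}{0}

\section{Appendix A - Basic lemmas}

This appendix collects a rule for signs, the removal of negligible events, and two standard facts about atomless measures.

\hd{Lemma 1:} Let $s$ satisfy {\it conservation} and {\it continuity}, fix $C$, and write $t=s(\cdot,C)$.
\begin{itemize}
\item[(i)] $t(S)=0$, and $t(A^c)=-t(A)$ for each $A$.
\item[(ii)] The collections $\{t\geq0\}$ and $\{t\leq0\}$ are closed under limits of monotone sequences.
\item[(iii)] If countably many pairwise-disjoint events all have $t\geq0$, then so does their union, and the union has $t=1$ if one of them does. The same holds with the signs reversed.
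\end{itemize}
In particular, the associated relation $\perp$ satisfies {\it additivity}.

\hd{Proof:} For (i), apply conservation to the partitions $(S)$ and $(A,A^c)$. Continuity gives (ii) for decreasing sequences, and complements give it for increasing ones.

For (iii), let $A$ and $A'$ be disjoint with $t\geq0$, and apply conservation to $(A,A',(A\cup A')^c)$. If one of the first two cells is corroborated, then the third is undermined. If both have $t=0$, then so does the third. By (i), this proves (iii) for two events, and hence for finitely many. By (ii), a countable union has $t\geq0$. If one term has $t=1$, apply the two-event case to that term and the union of the others. The reversed statement is proved in the same way.\done

\hd{Lemma 2:} Consider either a relation that satisfies {\it symmetry} and {\it additivity}, or a classification that satisfies {\it symmetry}, {\it conservation}, and {\it continuity}. The negligible events form a $\sigma$-ideal $\mathcal{N}$, and the relation or classification descends to $\A/\mathcal{N}$. There it has no negligible event except $\emptyset$, and it retains each axiom of Section~2.1 that it satisfied. Under {\it non-degeneracy}, each representation in $\PP$ vanishes on $\mathcal{N}$.

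\hd{Proof:} Subevents of negligible events are negligible. A subevent of a countable union of negligible events is a countable disjoint union of negligible events, so it is independent of each event. Thus $\mathcal{N}$ is a $\sigma$-ideal. Adding or removing a negligible event in the first argument does not affect $\perp$, by additivity, or $s$, by Lemma~1. Symmetry covers the second argument. If the class of $N$ is negligible in the quotient, then $N$ is negligible.

The quotient map preserves countable Boolean operations. Partitions, inclusions, disjoint sequences, and decreasing sequences in the quotient have representatives of the same kind. So do disjoint families indexed by $\omega_1$, because we can subtract from each representative its countably many predecessors. Hence the axioms are retained.

Finally, let $\mu\in\PP$ be a representation. A negligible event is independent of itself, so it has probability $0$ or $1$. If a negligible $N$ had probability $1$, then $\mu(A)=\mu(A\cap N)\in\{0,1\}$ for each $A$. All pairs would then be independent, contrary to non-degeneracy.\done

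Representations on the quotient pull back to $\A$, so it suffices to prove existence and uniqueness on the quotient.

\hd{Lemma 3:} Let $p\in\Pna$, and let $h:\A\to[0,\infty)$ be finitely additive. If $p(A)=p(A')$ implies $h(A)=h(A')$, then $h=h(S)\,p$.

\hd{Proof:} By Theorem~L, whenever $x,y\geq0$ and $x+y\leq1$, there are disjoint events to which $p$ assigns $x$ and $y$. Hence $h=g\circ p$ for some $g:[0,1]\to[0,\infty)$ with $g(x+y)=g(x)+g(y)$. Such a function is monotone, and therefore linear.\done

The next lemma is a familiar use of Theorem~L in the aggregation of probabilities; compare Mongin (1995).

\hd{Lemma 4:} Let $\nu_1,\dots,\nu_n,\nu$ be atomless signed $\sigma$-measures with $\nu_1(S)=\dots=\nu_n(S)=0$. If $\nu$ vanishes at each event at which all of the $\nu_i$ vanish, then $\nu$ is a linear combination of the $\nu_i$.

\hd{Proof:} The range $K$ of $(\nu_1,\dots,\nu_n,\nu)$ is convex. Since also $\nu(S)=0$, taking complements shows that $K=-K$. Thus the linear span of $K$ is $\cup_{c>0}\,cK$, which by hypothesis does not include $(0,\dots,0,1)$. Some linear functional therefore vanishes on $K$ but not at this vector.\done

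\section{Appendix B - From balances to weights}

Here we construct a system of weights from comparability.

\hd{Lemma 5:} For a regular relation, {\it comparability} implies {\it divisibility}.

\hd{Proof:} Let $A\bal X$ and $A_0\subseteq A$. Either $A_0$ balances a subevent of $X$, as required, or $A_1\bal X$ for some $A_1\subseteq A_0$. In the second case, (W2) and (W3) give $A_1=A$, so $A_0=A\bal X$. Subevents of $X$ are handled symmetrically.\done

\hd{Lemma 6:} Fix a regular relation with {\it divisibility} and a proper $B$. If $A\bal X$, $A\bal Y$, and $A'\bal X$, then $A'\bal Y$.

\hd{Proof:} First suppose that $A\cap A'=X\cap Y=\emptyset$. Adding $A\bal Y$ and $A'\bal X$ gives $A\cup A'\bal X\cup Y$. Subtracting $A\bal X$ leaves $A'\bal Y$.

Next suppose only that $X\cap Y=\emptyset$. Let $C=A\cap A'$, and use divisibility to choose $X_0\subseteq X$ and $Y_0\subseteq Y$ that each balance $C$. By (W2),
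\[
A\sm C\bal X\sm X_0,\qquad A\sm C\bal Y\sm Y_0,\qquad A'\sm C\bal X\sm X_0.
\]
The first case gives $A'\sm C\bal Y\sm Y_0$, and we add $C\bal Y_0$.

In general, let $Z=X\cap Y$, and choose $A_0\subseteq A$ and $A_0'\subseteq A'$ that each balance $Z$. By (W2),
\[
A\sm A_0\bal X\sm Z,\qquad A\sm A_0\bal Y\sm Z,\qquad A'\sm A_0'\bal X\sm Z.
\]
The second case gives $A'\sm A_0'\bal Y\sm Z$, and we add $A_0'\bal Z$.\done

\hd{Proposition 1:} Each regular relation with {\it comparability} has a system of weights.

\hd{Proof:} Divisibility holds by Lemma~5. Fix a proper $B$. For $A,A'\subseteq B$, write $A\approx A'$ if they balance a common event. Each subevent of $B$ balances something, by divisibility applied to $B\bal B^c$. So by Lemma~6, $A\approx A'$ means that $A$ and $A'$ balance exactly the same events, and $\approx$ is an equivalence relation.

\step{1} We have the following.
\begin{itemize}
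\item[(i)] Each disjoint sequence of subevents of $B$ is balanced, term by term, by a disjoint sequence of subevents of $B^c$, and vice versa.
\item[(ii)] If $(A_n)$ and $(A_n')$ are disjoint sequences with $A_n\approx A_n'$ for each $n$, then $\cup A_n\approx\cup A_n'$.
\item[(iii)] If $A\approx A'$, then each subevent of $A$ is equivalent to a subevent of $A'$.
\item[(iv)] If $A_0\subseteq A$ and $A_0\approx A$, then $A_0=A$.
\end{itemize}
For (i), suppose that disjoint $X_1,\dots,X_{n-1}$ have been chosen to balance $A_1,\dots,A_{n-1}$. By (W1) and (W2), $B\sm\cup_{k<n}A_k\bal B^c\sm\cup_{k<n}X_k$, and divisibility supplies $X_n$. For (ii), the sequence $(X_n)$ from (i) also balances $(A_n')$, so both unions balance $\cup X_n$. For (iii), use divisibility twice. For (iv), use (W2) and (W3).~$\square$

\step{2} Write $A\succsim A'$ if $A'$ is equivalent to a subevent of $A$. This ranking of the subevents of $B$ satisfies the hypotheses of Theorem~V.

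\medskip
It is transitive by (iii). For completeness, take $A$ and $A'$, and let $A'\bal X'$. If $X'$ balances a subevent of $A$, then $A\succsim A'$. Otherwise $A$ balances a subevent of $X'$, which in turn balances a subevent of $A'$, so $A'\succsim A$.

Suppose that $A'\approx A_0\subseteq A$ and $A'\succsim A$. By (iii), $A$ is equivalent to a subevent of $A_0$, so $A_0=A$ by (iv). It follows that $A\sim A'$ if and only if $A\approx A'$, and that $A\succ A'$ if and only if $A'$ is equivalent to a strict subevent of $A$. By (ii), adjoining a common disjoint event preserves both $\sim$ and $\succ$, so by completeness $\succsim$ is an inference. Each event is ranked strictly above its strict subevents. By regularity, this gives the first and third hypotheses of Theorem~V.

For the second hypothesis, let $A_1\subseteq A_2\subseteq\cdots$ with $D\succsim A_n$ for each $n$, and put $A_0=D_0=\emptyset$. We construct an increasing sequence $(D_n)$ of subevents of $D$ with $D_n\sm D_{n-1}\approx A_n\sm A_{n-1}$. Given the terms up to $D_{n-1}$, we have $D_{n-1}\approx A_{n-1}$ by (ii). If $A_n\sm A_{n-1}\succ D\sm D_{n-1}$, then by (ii), $D$ is equivalent to a strict subevent of $A_n$, contrary to $D\succsim A_n$. Thus $D\sm D_{n-1}\succsim A_n\sm A_{n-1}$, and $D_n$ can be chosen. By (ii), $\cup A_n\approx\cup D_n\subseteq D$.~$\square$

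\step{3} Define the weights.

\medskip
Theorem~V gives a countably additive probability measure $p_B$ on the subevents of $B$ such that $p_B(A)=p_B(A')$ if and only if $A\approx A'$. For $X\subseteq B^c$, let $p_{B^c}(X)=p_B(A)$ for any $A$ that balances $X$. This is well defined, countably additive by (i) and (W1), and equal to $1$ at $B^c$. Both measures are strictly positive by (iv) and (W3), and hence atomless by regularity. If $A\bal X$, then $p_B(A)=p_{B^c}(X)$ by definition. Conversely, if this equality holds, then $A$ is equivalent to an event that balances $X$, so $A\bal X$. Carrying out this construction once for each pair $\{B,B^c\}$ gives a system of weights.\done

\section{Appendix C - From weights to a prior}

Throughout this appendix, we fix a regular relation and a system of weights for it.

\hd{Lemma 7:} If $\mu\in\PP$ is a representation and $B$ is proper, then $0<\mu(B)<1$ and $\mu(A|B)=p_B(A)$ for each $A\subseteq B$.

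\hd{Proof:} The inequalities hold because $B$ is not independent of $B^c$. If $p_B(A)=p_B(A')$, then by Theorem~L the two events balance a common $X$, so $\mu(A|B)=\mu(X|B^c)=\mu(A'|B)$. Now apply Lemma~3 to the subevents of $B$.\done

\hd{Lemma 8:} Assume {\it mixing}. If $D\subseteq F$ are proper, then $p_F(A)=p_F(D)\,p_D(A)$ for each $A\subseteq D$.

\hd{Proof:} We may assume that $D\neq F$. Choose $X\subseteq F^c$ with $p_{F^c}(X)=p_F(D)$, and let $G=D\cup X$. Then $F\perp G$ and $F\cap G=D$. Moreover, $F\sm G$ and $G\sm F$ are nonempty, so $G$ is proper. Let $V$ be the linear span of $\nu_F$, $\nu_G$, and $\nu_D$, and define the atomless signed $\sigma$-measures
\[
\alpha(C)=\nu_F(C\sm G),\qquad\beta(C)=\nu_G(C\sm F).
\]
Suppose that $C$ is independent of $F$, $G$, and $D$. By mixing, $F\perp G\cap C$ and $G\perp F\cap C$. Subtracting from $C$, we obtain $F\perp C\sm G$ and $G\perp C\sm F$, that is, $\alpha(C)=\beta(C)=0$. By Lemma~4, both $\alpha$ and $\beta$ belong to $V$.

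These two measures are linearly independent, since $\alpha(F\sm G)>0=\beta(F\sm G)$ and $\beta(G\sm F)>0=\alpha(G\sm F)$. Both vanish on all subevents of $D$. As $\dim V\leq3$, the restrictions of members of $V$ to the subevents of $D$ form a space of dimension at most one. On these subevents, $\nu_F=p_F$ and $\nu_D=p_D$. Hence $p_F$ is a multiple of $p_D$ there, and evaluating at $D$ gives the factor.\done

The following gluing argument is the one familiar from the choice axiom of Luce (1959).

\hd{Proposition 2:} Assume {\it mixing}. Then there is a representation $\mu\in\Pna$, and there is no other in $\PP$. For each proper $B$, $\cov_\mu(\cdot,B)$ is a positive multiple of $\nu_B$.

\hd{Proof:} For nonempty $A$ and $A'$ with $A\cup A'\neq S$, let $r(A,A')=p_F(A)/p_F(A')$, where $F$ is any proper event that contains both. By Lemma~8 with $D=A\cup A'$, the choice of $F$ does not matter.

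Call a partition {\it fine} if it has at least four cells and none is empty. Any three cells of a fine partition $\pi$ have a proper union, so they satisfy $r(A,A')\,r(A',A'')=r(A,A'')$. Hence on the finite algebra generated by $\pi$, there is a unique probability measure $\mu_\pi$ whose ratios on cells are given by $r$. For each proper $F$ in this algebra, $\mu_\pi$ and $p_F$ have the same ratios on the cells inside $F$. Therefore
\begin{equation}\label{glue}
\mu_\pi(A)=\mu_\pi(F)\,p_F(A)\quad\text{for each $A\subseteq F$ in this algebra.}
\end{equation}
If a fine partition $\pi'$ refines $\pi$, then by \eqref{glue} for $\pi'$, the ratios of $\mu_{\pi'}$ on the cells of $\pi$ are given by $r$. So $\mu_{\pi'}$ extends $\mu_\pi$.

By regularity, any finitely many events lie in the algebra of some fine partition. The measures $\mu_\pi$ thus define a strictly positive $\mu\in\PP$ such that for each proper $B$ and each $A$,
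\[
\mu(A)=\mu(B)\,p_B(A\cap B)+\mu(B^c)\,p_{B^c}(A\sm B).
\]
This formula shows that $\mu\in\Pna$ and that $\cov_\mu(A,B)=\mu(B)\mu(B^c)\,\nu_B(A)$. If $B\in\{\emptyset,S\}$, then both $A\perp B$ and $\cov_\mu(A,B)=0$ hold for each $A$. So $\mu$ is a representation. By Lemma~7, any representation in $\PP$ has the ratios $r$ on the cells of each fine partition, so it equals $\mu$.\done

\section{Appendix D - Representation of independence}

This appendix derives comparability from extension and then proves Theorem~1.

\hd{Lemma 9:} For a regular relation, {\it mixing} and {\it extension} imply {\it divisibility}.

\hd{Proof:} Fix a proper $B$, let $A\bal X$, and let $A_0\subseteq A$. Put $E=A\cup X$. The events $B$ and $E$ generate a partition into four cells, one of which is $A$. By extension, there is $F$ that is independent of all four cells and satisfies $F\cap A=A_0$. Then $B\perp E$, and $F$ is independent of $B$, $E$, and $B\cap E$. Mixing gives $B\perp E\cap F$, which says that $A_0\bal X\cap F$. Subevents of $X$ are handled symmetrically.\done

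The next lemma is a qualitative commutative law. If $A$ fills the fraction $a$ of $B$ and $X$ fills the fraction $x$ of $B^c$, then the two events in its conclusion fill the fractions $ax$ and $xa$.

\hd{Lemma 10:} Fix a regular relation with {\it associativity}, a proper $B$, and events $A\subseteq B$ and $X\subseteq B^c$. Suppose that
\[
E\perp B,\quad E\perp X,\quad E\cap B=A,\qquad\text{and}\qquad G\perp B,\quad G\perp A,\quad G\sm B=X.
\]
Then $A\cap G\bal X\cap E$.

\hd{Proof:} We have $E\perp B$, $B\perp G$, and $E\cap B\perp G$, so associativity gives $E\perp B\cap G$. Since also $E\perp G\sm B$, we obtain $E\perp G$. Now $B\perp E$, $E\perp G$, and $B\cap E\perp G$, so associativity gives $B\perp E\cap G$. The part of $E\cap G$ inside $B$ is $A\cap G$, and the part outside is $X\cap E$.\done

\hd{Proposition 3:} Let a regular relation satisfy {\it extension}. If it satisfies either {\it associativity}, or both {\it mixing} and the {\it countable chain condition}, then it satisfies {\it comparability}.

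\hd{Proof:} In either case, Lemma~9 gives divisibility, so Lemma~6 is available. Fix a proper $B$, $A\subseteq B$, and $X\subseteq B^c$. Steps 1 to 3 assume associativity, and Step~4 treats the other case.

\step{1} Remove balancing pieces from $A$ and $X$.

\medskip
Let $A_1=A$ and $X_1=X$. Given $A_n$ and $X_n$, use extension to choose
\[
E_n\perp(B,\ X_n,\ B^c\sm X_n)\quad\text{with}\quad E_n\cap B=A_n,
\]
and let $Y_n=X_n\cap E_n$. Since $A_n\bal E_n\sm B$, divisibility gives $U_n\subseteq A_n$ with $U_n\bal Y_n$. Put $A_{n+1}=A_n\sm U_n$ and $X_{n+1}=X_n\sm Y_n$.

Let $A_\infty=\cap A_n$ and $X_\infty=\cap X_n$. The sequences $(U_n)$ and $(Y_n)$ are pairwise-disjoint, so $A\sm A_\infty\bal X\sm X_\infty$ by (W1). If $A_\infty$ or $X_\infty$ is empty, we are done. Suppose for a contradiction that neither is.~$\square$

\step{2} There is a nonempty $Z\subseteq B$ that balances a subevent $Z_n$ of each $Y_n$.

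\medskip
Choose $G\perp(B^c,A_\infty,B\sm A_\infty)$ with $G\sm B=X_\infty$, and let $Z=A_\infty\cap G$. The events $G$ and $A_\infty$ are nonempty and independent, so $Z\neq\emptyset$ by exclusion.

Fix $n$, and choose
\begin{align*}
E'&\perp(B,\ X_\infty,\ X_n\sm X_\infty,\ B^c\sm X_n)&&\text{with }E'\cap B=A_\infty,\\
G'&\perp(B^c,\ A_\infty,\ A_n\sm A_\infty,\ B\sm A_n)&&\text{with }G'\sm B=X_n.
\end{align*}
Applying Lemma~10 to the pairs $(E',G)$, $(E',G')$, and $(E_n,G')$ gives
\[
Z\bal X_\infty\cap E',\qquad A_\infty\cap G'\bal X_n\cap E',\qquad A_n\cap G'\bal Y_n.
\]
By divisibility and the second relation, $X_\infty\cap E'$ balances some $W\subseteq A_\infty\cap G'$. By divisibility and the third relation, $W$ balances some $Z_n\subseteq Y_n$. Since $Z$ and $W$ both balance $X_\infty\cap E'$, Lemma~6 gives $Z\bal Z_n$.~$\square$

\step{3} Derive the contradiction.

\medskip
By divisibility, there is $V_n\subseteq U_n$ with $V_n\bal Z_n$. Since $Z$ balances both $Z_n$ and $Z_{n+1}$, Lemma~6 gives $V_n\bal Z_{n+1}$. Both sequences are pairwise-disjoint, so by (W1), the event $\cup_{n\geq1}V_n$ balances both $\cup_{n\geq1}Z_n$ and $\cup_{n\geq2}Z_n$. By (W2), $\emptyset\bal Z_1$. Then (W3) gives $Z_1=\emptyset$ and hence $Z=\emptyset$, contrary to Step~2.~$\square$

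\step{4} Treat the case of the countable chain condition.

\medskip
By Zorn's lemma, there is a maximal pairwise-disjoint collection of nonempty subevents of $A\cup X$ that are independent of $B$. It is countable, so its union $U$ is independent of $B$. If $A'=A\sm U$ or $X'=X\sm U$ is empty, we are done. Otherwise, choose $E\perp(B,X',B^c\sm X')$ with $E\cap B=A'$. The event $X'\cap E$ is nonempty by exclusion, and it balances a subevent of $A'$ by divisibility. The union of these two events could be added to the collection, contrary to maximality.\done

\hd{Proof of Theorem 1:} Assume (c). Null events are negligible. An event of positive probability has a subevent with probability in $(0,1)$, which is not independent of itself. So the negligible events are exactly the null events, and symmetry, additivity, exclusion, non-degeneracy, and the countable chain condition follow. Under the hypotheses of associativity,
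\[
\mu(A\cap B\cap C)=\mu(A\cap B)\mu(C)=\mu(A)\mu(B)\mu(C)=\mu(A)\mu(B\cap C),
\]
so associativity and mixing hold. For extension, take $E=A$ if $\mu(B)=0$. Otherwise, use Theorem~L to add to $A$, from each other cell $C$, a subevent of probability $\mu(A|B)\mu(C)$. This proves (a) and (b).

Now assume (a) or (b). By Lemma~2, we may assume that only $\emptyset$ is negligible. To prove regularity, suppose that some nonempty $D$ does not split. Then each event either contains $D$ or is disjoint from it, so by non-degeneracy, $D^c$ contains disjoint nonempty events $A$ and $A'$. By extension, there is $E\perp D$ with $E\sm D=A$. Both $E\supseteq A$ and $E^c\supseteq A'$ are nonempty and independent of $D$, and one of them is disjoint from $D$. This contradicts exclusion.

The relation is therefore regular. Proposition~3 gives comparability, Proposition~1 gives a system of weights, and Proposition~2 gives (c) and uniqueness.\done

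\section{Appendix E - Representation of corroboration}

This appendix derives comparability from continuity and then proves Theorem~2.

\hd{Lemma 11:} If $Q$ is a conductance form, then $\sgn Q$ satisfies the six axioms of Theorem~3.

\hd{Proof:} Symmetry is immediate. Conservation holds because $Q(\cdot,C)$ sums to zero over the cells of a partition, and continuity follows from countable additivity. Let $m$ be as in the definition. If $m(N)=0$, then for each $B$,
\[
Q(N,B)=Q(N,B\sm N)-Q(N^c,B\cap N)=0.
\]
If $m(N)>0$, then $N$ has a subevent $N_0$ with $0<m(N_0)<1$, and $Q(N_0,N_0^c)<0$. So the negligible events are the $m$-null events, and the other three axioms follow.\done

\hd{Proposition 4:} Let $s$ satisfy the six axioms of Theorem~3, with $\emptyset$ the only negligible event. Then $\perp$ is regular and has a system of weights, and $s(\cdot,B)=\sgn\nu_B$ for each proper $B$.

\hd{Proof:} Regularity follows from the axioms and Lemma~1. Fix a proper $B$ and write $t=s(\cdot,B)$. By symmetry and Lemma~1, $s(\cdot,B^c)=-t$. So by exclusion, $t=1$ on nonempty subevents of $B$, and $t=-1$ on nonempty subevents of $B^c$.

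Each nonempty event contains a {\it vanishing sequence}, by which we mean a decreasing sequence of nonempty events with empty intersection. Indeed, repeated splitting gives an infinite disjoint sequence of nonempty subevents, and we take the unions of its tails.

\step{1} Each pairwise-disjoint collection of nonempty subevents of $B$ is countable.

\medskip
Let $(V_n)$ be a vanishing sequence in $B^c$. Each member $A$ of the collection has $t(A)=1$, so by continuity, $t(A\cup V_n)=1$ for some $n$. If the collection is uncountable, then a single $n$ serves for infinitely many members $A_1,A_2,\dots$. By Lemma~1, $t(V_n\cup\bigcup_{j\geq k}A_j)=1$ for each $k$. These events decrease to $V_n$, so $t(V_n)\geq0$, a contradiction.~$\square$

\step{2} Comparability holds.

\medskip
Let $A\subseteq B$ and $X\subseteq B^c$. After exchanging $B$ and $B^c$ if necessary, we may assume that $t(A\cup X)\geq0$. The collection $\mathcal{K}=\{A'\subseteq A\mid t(A'\cup X)\geq0\}$ is nonempty and closed under intersections of decreasing sequences. It has a minimal member $A_0$. Otherwise, transfinite recursion would give a strictly decreasing sequence of length $\omega_1$ in $\mathcal{K}$, whose successive differences would contradict Step~1.

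Suppose that $t(A_0\cup X)=1$. Since $t(X)\leq0$, the event $A_0$ is nonempty and contains a vanishing sequence $(V_n)$. By minimality, $t((A_0\sm V_n)\cup X)=-1$ for each $n$. These events increase to $A_0\cup X$, contrary to Lemma~1(ii). Hence $A_0\bal X$.~$\square$

\step{3} Identify the signs.

\medskip
Proposition~1 gives a system of weights. If $\nu_B(A)=0$, then $t(A)=0$. If $\nu_B(A)>0$, use Theorem~L to choose $D\subseteq A\cap B$ with $p_B(D)=\nu_B(A)$. Then $t(A\sm D)=0$ and $t(D)=1$, so $t(A)=1$ by Lemma~1. If $\nu_B(A)<0$, apply this to $A^c$.\done

\hd{Proof of Theorem 2:} The axioms are necessary by Lemma~11 applied to $\cov_\mu$ and by Theorem~1. For sufficiency, pass to the quotient by Lemma~2. Proposition~4 gives a system of weights with $s(\cdot,B)=\sgn\nu_B$ for each proper $B$. Proposition~2 gives $\mu\in\Pna$ with $\sgn\cov_\mu(\cdot,B)=\sgn\nu_B$. For $B\in\{\emptyset,S\}$, both $s(\cdot,B)$ and $\cov_\mu(\cdot,B)$ vanish. Any representation of $s$ also represents $\perp$, so uniqueness follows from Proposition~2.\done

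\section{Appendix F - Representation without mixing}

\hd{Proof of Theorem 3:} Necessity is Lemma~11. For the rest, pass to the quotient by Lemma~2, and take the system of weights from Proposition~4. The task is to rescale the $\nu_B$ so that they are additive in $B$. A similar task arises in Billot, Gilboa, Samet, and Schmeidler (2005).

\step{1} Let $(C_1,\dots,C_n)$ be a partition into $n\geq2$ nonempty cells. The vectors $w\in\mathbb{R}^n$ with $\sum_iw_i\nu_{C_i}=0$ form a line spanned by a strictly positive vector.

\medskip
An event that is independent of $C_1,\dots,C_{n-1}$ is independent of $C_n$, so by Lemma~4 there is a nonzero such $w$. For any such $w$, evaluation at $C_j$ gives
\[
w_j=\sum_{i\neq j}w_i\,p_{C_i^c}(C_j).
\]
Thus $w$ is a left fixed vector of the stochastic matrix with zero diagonal and off-diagonal entries $p_{C_i^c}(C_j)>0$. This matrix is irreducible, so its left fixed vectors are the multiples of its strictly positive stationary distribution.~$\square$

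\step{2} Let $w$ be strictly positive as in Step~1, and let $B=\cup_{i\in I}C_i$ be proper. Then $\sum_{i\in I}w_i\nu_{C_i}$ is a positive multiple of $\nu_B$.

\medskip
By Lemma~4 applied to $B$ and to $B^c$, there is $a\in\mathbb{R}^n$ with $\nu_B=\sum_{i\in I}a_i\nu_{C_i}$ and $-\nu_B=\sum_{i\notin I}a_i\nu_{C_i}$. By Step~1, $a=cw$ for some $c$. At the event $B^c$, the measure $\nu_B$ and each $\nu_{C_i}$ with $i\in I$ are negative, so $c>0$.~$\square$

\step{3} Construct $Q$.

\medskip
Consider a finite subalgebra that includes a proper event. Call a map $R$ from this subalgebra to signed $\sigma$-measures on $\A$ {\it admissible} if it is finitely additive, $R(S)=0$, and $R(B)$ is a positive multiple of $\nu_B$ for each proper $B$ in its domain. By Step~2, an admissible map exists, and by Step~1, it is unique up to a positive factor.

Fix a proper $B_0$. On each finite subalgebra that includes $B_0$, take the admissible map with $R(B_0)=\nu_{B_0}$. By uniqueness, these maps agree under restriction, so they define a finitely additive map $R$ on $\A$. Let $Q(A,B)=R(B)(A)$. Then $Q$ is countably additive in its first argument and finitely additive in its second, and $\sgn Q=s$ by Proposition~4.~$\square$

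\step{4} If $B$ is proper, and $h:\A\to\mathbb{R}$ is finitely additive with $\sgn h=s(\cdot,B)$, then $h=h(B)\,\nu_B$ with $h(B)>0$.

\medskip
On subevents of $B$, $h$ is non-negative, and $h(B)>0$. Whenever $A\bal X$, we have $h(A)=-h(X)$. Subevents of $B$ with the same weight balance a common event, so Lemma~3 gives $h=h(B)\,p_B$ on subevents of $B$. Each $X\subseteq B^c$ balances some $A\subseteq B$, so $h(X)=-h(A)=-h(B)\,p_{B^c}(X)$.~$\square$

\step{5} Prove symmetry and uniqueness.

\medskip
Let $B$ be proper. Since $s$ is symmetric, Step~4 applies to both $Q(\cdot,B)$ and $Q(B,\cdot)$, so both equal $Q(B,B)\,\nu_B$. For $B\in\{\emptyset,S\}$, both vanish. Hence $Q$ is symmetric and countably additive in each argument, and $Q(S,\cdot)=0$. By exclusion, it is a conductance form, with $m(A)=\frac12p_{B_0}(A\cap B_0)+\frac12p_{B_0^c}(A\sm B_0)$.

Any conductance form $Q'$ that represents the original classification vanishes when either argument is negligible, so it descends to the quotient. By Step~4, the map $B\mapsto Q'(\cdot,B)$ is admissible on each finite subalgebra that includes $B_0$. Therefore $Q'=Q'(B_0,B_0)\,Q$.\done

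\section{Appendix G - Counterexamples}

Each of the following relations is defined on the Lebesgue measurable subsets of $[0,1]$, and its negligible events are the Lebesgue null sets. Each satisfies all but one of the axioms in Theorem~1(a), and so has no representation in $\Pna$.

\hd{Without extension.} Let $A\perp B$ if one of the two events has measure $0$ or $1$; call such events trivial. To check associativity, assume its hypotheses and suppose that $A$ is not trivial, so that $B$ is. If $B$ is null, then so is $B\cap C$. If $B$ has measure $1$, then $A\cap B\perp C$ forces $C$ to be trivial, so $B\cap C$ is trivial. Extension fails because only trivial events are independent of $[0,\frac12]$. The other axioms are immediate.

\hd{Without exclusion.} Let $A\perp B$ if the two events are independent under both the uniform distribution on $[0,\frac12]$ and the uniform distribution on $(\frac12,1]$. The two halves are independent, so exclusion fails. The other axioms are checked on each half separately.

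\hd{Without associativity.} Let $A\perp D$ if $Q(A,D)=0$, for the form \eqref{kernel} of Scenario~2. Lemmas 1 and~11 give symmetry, additivity, exclusion, and non-degeneracy. For disjoint $U$ and $V$, write $J(U,V)=-Q(U,V)=\int_U\int_Vk$.

For extension, take a partition $(C_1,\dots,C_n)$ and $A\subseteq C_1$. If $C_1$ or its complement is null, then $E=A$ works. Otherwise, we may ignore the null cells. The map that sends $(t_2,\dots,t_n)$ to the vector with entries
\[
\frac{J(C_i,A)+\sum_{j\geq2,\,j\neq i}t_j\,J(C_i,C_j)}{J(C_i,C_i^c)},\qquad i=2,\dots,n,
\]
is a continuous map from $[0,1]^{n-1}$ to itself, so it has a fixed point $t$. By Theorem~L, for each $j\geq2$ there is $E_j\subseteq C_j$ with $Q(C_i,E_j)=t_j\,Q(C_i,C_j)$ for each $i$. Since $Q(C_i,C_i)=J(C_i,C_i^c)$, the event $E=A\cup E_2\cup\dots\cup E_n$ is independent of $C_2,\dots,C_n$, and hence of $C_1$.

Modulo null sets, $p_F(A)=J(A,F^c)/J(F,F^c)$ defines a system of weights. For $B=[0,\frac12]$ and $C=[0,\frac14]$, it has $p_B(C)=p_{C^c}(B^c)=\frac12$. By Lemma~7 and \eqref{two}, any representation in $\PP$ would assign $\frac23$ to $B$, and by reflection it would assign $\frac23$ to $B^c$. So there is none, and by Proposition~2, both mixing and associativity fail. The same example shows that mixing cannot be omitted from Theorem~2.

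\end{document}
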